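# Interaction does not help: sharp key–communication tradeoffs for binary symmetric and Gaussian sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Cuff and Verdú conjectured that one-way communication is optimal, at every rate, for generating a secret key from a binary symmetric source. We prove this conjecture. We also prove it for Gaussian sources, including those with a degraded eavesdropper, and we obtain the corresponding results for common randomness and for testing against independence. The converses hold at every blocklength, are exponentially strong, and do not depend on the number of rounds. They follow from a hypercontractive inequality below the classical critical exponent, whose correction term averages to zero over the transcripts of a protocol.

## 1. The problem and previous results

Logarithms are natural. Fix $0<\rho<1$. Alice observes $X^n$ and Bob observes $Y^n$. The pairs $(X_i,Y_i)$ are i.i.d. with one of two laws $Q$, each with an associated function $\Phi$.

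* **Binary:** $Q(x,y)=(1+\rho xy)/4$ on $\{\pm1\}^2$, and $\Phi(u)=\frac12[(1+u)\log(1+u)+(1-u)\log(1-u)]$.
* **Gaussian:** $X,Y$ are jointly Gaussian and standard with correlation $\rho$, and $\Phi(u)=-\frac12\log(1-u^2)$.

The parties have private coins and exchange public messages in any number of rounds. The transcript $\Pi$ has at most $W$ possible values, so the total communication rate is $R=\frac1n\log W$. We consider three tasks, each with a success parameter $\delta$. Let $\mu$ be the uniform law on $\{(k,k):1\le k\le N\}$.

* **Secret key.** The parties output $K_A,K_B$, and $\delta=1-d_{\rm TV}(P_{\Pi K_AK_B},P_\Pi\times\mu)$.
* **Common randomness.** The same, with $\delta=1-d_{\rm TV}(P_{K_AK_B},\mu)$.
* **Testing against independence.** One party accepts or rejects. The acceptance probability is $\delta$ under $Q^n$ and $\beta$ under $Q_X^n\times Q_Y^n$.

**One-way protocols.** Define

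$$K\big(\Phi(u)-\Phi(\rho u)\big)=\Phi(\rho u),\qquad E\big(\Phi(u)\big)=\Phi(\rho u),\qquad 0\le u<1.$$

In the binary case, set both functions equal to $\Phi(\rho)=I(X;Y)$ at larger rates. In the Gaussian case,

$$K(R)=\frac12\log\frac{1-\rho^2e^{-2R}}{1-\rho^2}.\tag{1}$$

With a single message and $\delta\to1$, the optimal key rate is $K(R)$ and the optimal common randomness rate is $R+K(R)$ [2–5]. The optimal exponent of $\beta$ is $E(R)$ [6, 7].

**Interactive protocols.** The known formulas use one auxiliary variable per round [2, 8]. The best results on evaluating them are the following.

* Tyagi [9] showed that interaction helps for some sources. For the binary symmetric source, he showed that it does not reduce the communication needed for the *maximum* key rate.
* Liu, Cuff and Verdú [2] showed, for both of our sources, that interaction does not improve the slope at *zero* rate. Their Conjecture 1 states that for the binary symmetric source it helps at no rate. They proposed proving this through a pointwise affine bound, for which they had numerical evidence. Section 4 proves a bound of that type.
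* Watanabe and Oohama [5] solved the one-way Gaussian problem with an eavesdropper and left the two-way tradeoff open.
* Courtade's entropy power inequality [10] gives the sharp Gaussian information inequality for one message in each direction. It requires conditionally Gaussian noise, which is lost once both parties have spoken.
* The interactive bounds of [11, 12] are linear in the communication, and are sharp only when samples are unlimited. The recent refinement [13] concerns one-way protocols. The binary conjectures recently settled in [14] concern non-interactive chains $U-X-Y-V$.
* Tyagi and Watanabe [15] proved strong converses for finite alphabets, relative to the unevaluated regions.

For unrestricted interaction, the best explicit upper bound on the key rate that I know of is therefore $\min\{\rho^2R/(1-\rho^2),\,I(X;Y)\}$. It is strictly larger than $K(R)$ at every intermediate rate.

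## 2. New results

**Theorem 1.** For both sources, every $R\ge0$, and any number of rounds (possibly growing with $n$):

1. the secret key capacity is $K(R)$;
2. the common randomness capacity is $R+K(R)$;
3. the optimal exponent for testing against independence is $E(R)$.

Above these limits, $\delta$ decays exponentially in $n$.

Part 1 and its strong converse also hold when an eavesdropper observes $Z^n$ and $X-Y-Z$ is a nondegenerate Gaussian Markov chain. In that case $\rho$ in (1) is the absolute correlation of $X$ and $Y$ given $Z$.

Theorem 1 follows from a one-shot bound. For $0<s<\rho^2$, put

$$A_s=\sup_{0\le u<1}\{\Phi(\rho u)-s\Phi(u)\}.$$

Let $\kappa=\sqrt2\rho/(1-\rho^2)$ in the binary case and $\kappa=2$ in the Gaussian case.

**Theorem 2.** Let $0<s<\rho^2$, $\delta>0$ and $L=\log(1/\delta)$. For the three tasks respectively, every protocol satisfies

$$\left.\begin{array}{r}(1-s)\log N-s\log W\\ (1-s)\log N-\log W\\ \log(1/\beta)-s\log W\end{array}\right\}\le nA_s+\kappa\sqrt{nL}+4L.$$

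The method is the one-shot converse of [1, Section V]. There, each event "everyone outputs $k$" is bounded by hypercontractivity, and the bounds are summed by concavity. That argument concerns an omniscient helper and is sharp at zero rate. To make it sharp for interactive protocols at all rates, we need a different inequality.

Let $J=\operatorname{artanh}\rho$ in the binary case and $J=\rho/(1-\rho^2)$ in the Gaussian case. Let $\mathcal C_n$ be the set of laws $P$ of $(X^n,Y^n)$ with $D(P\|Q^n)<\infty$ that have a density of the form

$$f(x^n)\,g(y^n)\,e^{J\sum_ix_iy_i}$$

with respect to counting or Lebesgue measure. This class contains $Q^n$ and its posterior given any transcript of positive probability. Define

$$\Gamma_s(P)=D(P_{X^n}\|Q_X^n)+D(P_{Y^n}\|Q_Y^n)-(1+s)D(P\|Q^n).$$

**Theorem 3.** Let $0<s<\rho^2$. There is a function $\xi$ with $\mathbb E_Q\xi=0$ such that the following hold for all $n$, with $\Xi=\sum_i\xi(X_i,Y_i)$.

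(a) For every $P\in\mathcal C_n$, we have $\Gamma_s(P)\le nA_s+\mathbb E_P\Xi$.

(b) For bounded nonnegative $f=f(X^n)$ and $g=g(Y^n)$ with $\mathbb E fg>0$, where expectations are under $Q^n$,

$$(\mathbb Efg)^{1+s}\le \mathbb Ef^{1+s}\;\mathbb Eg^{1+s}\;\exp\Big(nA_s+\frac{\mathbb E[fg\,\Xi]}{\mathbb Efg}\Big).$$

In the binary case, $\xi=\tau_s(xy-\rho)$ for a constant $0\le\tau_s\le\rho/(1-\rho^2)$. In the Gaussian case,

$$\xi=\frac{\rho-s}2(Z_+^2-1)-\frac{\rho+s}2(Z_-^2-1),\qquad Z_\pm=\frac{x\pm y}{\sqrt{2(1\pm\rho)}}.\tag{2}$$

Without the exponential factor, (b) is classical hypercontractivity, which requires $s\ge\rho$.

Averaging (a) over the posteriors of a protocol removes $\Xi$. With $s$ chosen as in Section 7, this gives

$$I(\Pi;X^nY^n)\le n\Phi(u)\ \Longrightarrow\ I(X^n;Y^n)-I(X^n;Y^n|\Pi)\le n\Phi(\rho u).$$

In the binary case this is an interactive form of Mrs. Gerber's lemma.

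## 3. Reduction of Theorem 3 to one letter

Write $H$ for Shannon or differential entropy. In the Gaussian case, $D(P\|Q^n)<\infty$ is equivalent to finite second moments and finite entropy, so all entropies below are finite. Following [2], let

$$\Omega_s(P)=sH(X^nY^n)-I(X^n;Y^n).$$

The next lemma uses the standard auxiliary variable of interactive source coding, due to Kaspi (see [2]).

**Lemma 4.** Let $P\in\mathcal C_n$, $0<s<1$ and $U_i=(X^{i-1},Y_{i+1}^n)$. Then $P_{X_iY_i|U_i}\in\mathcal C_1$ almost surely, and

$$\Omega_s(P)\le\sum_i\mathbb E\,\Omega_s(P_{X_iY_i|U_i}).$$

*Proof.* Fix $U_i$ and integrate out $x_{i+1}^n$ and $y^{i-1}$. What remains is a function of $x_i$, times a function of $y_i$, times $e^{Jx_iy_i}$. The divergence of this conditional law from $Q$ is almost surely finite by the chain rule.

The form of the density also shows that $X_{j+1}^n$ and $Y^j$ are independent given $(X^j,Y_{j+1}^n)$, for every $j$. Expanding $X^n$ forwards and $Y^n$ backwards gives

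$$H(X^n|Y^n)=\sum_iH(X_i|Y_iU_i),\qquad H(Y^n|X^n)=\sum_iH(Y_i|X_iU_i).$$

Since $H(X^n)\ge\sum_iH(X_i|U_i)$, we also get $I(X^n;Y^n)\ge\sum_iI(X_i;Y_i|U_i)$. Now use

$$\Omega_s=s\big[H(X^n|Y^n)+H(Y^n|X^n)\big]-(1-s)I(X^n;Y^n).\qquad\blacksquare$$

Identify $Q$ with its density. Let $\zeta$ be $(1+s)\log Q-\log Q_X-\log Q_Y$ minus its mean under $Q$. Expanding the divergences gives

$$\Gamma_s(P)=\Omega_s(P)-n\Omega_s(Q)+\sum_i\mathbb E_P\zeta(X_i,Y_i).\tag{3}$$

By Lemma 4, $\Gamma_s(P)\le\sum_i\mathbb E\,\Gamma_s(P_{X_iY_i|U_i})$. So part (a) for $n=1$ implies part (a) for all $n$.

To deduce (b), take $dP=fg\,dQ^n/\mathbb Efg$, which lies in $\mathcal C_n$. Then

$$D(P\|Q^n)=\mathbb E_P\log f+\mathbb E_P\log g-\log\mathbb Efg.$$

Both expectations under $P$ are finite, because they are bounded above and $D\ge0$. The variational formula for divergence gives

$$D(P_{X^n}\|Q_X^n)\ge(1+s)\mathbb E_P\log f-\log\mathbb Ef^{1+s},$$

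and likewise for $g$. Hence

$$\Gamma_s(P)\ge(1+s)\log\mathbb Efg-\log\mathbb Ef^{1+s}-\log\mathbb Eg^{1+s},$$

and (b) follows from (a). It remains to prove (a) for $n=1$.

## 4. The binary inequality

Put $\lambda=\rho^2$, so that $0<s<\lambda<1$. For $|w|\le1$ and $0\le z\le1$, define

$$G_w(z)=\sum_{k\ge1}c_kz^k,\qquad c_k=\frac1{2k(2k-1)}-\frac{w}{2k(2k+1)}>0,$$

$$F_w(z)=G_w(\lambda z)-sG_w(z).$$

Both functions are affine in $w$, and $G_0(u^2)=\Phi(u)$.

### 4.1 A formula for $\Gamma_s$

Every $P\in\mathcal C_1$ has the form

$$P(x,y)=Q(x,y)\frac{(1+ux)(1+vy)}{1+w},\qquad w=\rho uv,\quad u,v\in[-1,1].$$

By continuity we may assume $|u|,|v|<1$. The marginals are

$$P_X(x)=\frac{(1+ux)(1+\rho vx)}{2(1+w)},\qquad P_Y(y)=\frac{(1+vy)(1+\rho uy)}{2(1+w)}.$$

We use the series $(1+t)\log(1+t)=t+\sum_{j\ge2}(-t)^j/(j(j-1))$. It gives $(1+w)\log(1+w)=w+G_w(w^2)$. Whenever $ab=w$ and $|a|<1$, it also gives

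$$\tfrac12\sum_{x=\pm1}(1+ax)(1+bx)\log(1+ax)=w+G_w(a^2).$$

Write $p=u^2$ and $q=v^2$, so that $w^2=\lambda pq$. Then

$$\begin{aligned}
(1+w)D(P\|Q)&=w+G_w(p)+G_w(q)-G_w(\lambda pq),\\
(1+w)D(P_X\|Q_X)&=w+G_w(p)+G_w(\lambda q)-G_w(\lambda pq),\\
(1+w)D(P_Y\|Q_Y)&=w+G_w(\lambda p)+G_w(q)-G_w(\lambda pq).
\end{aligned}$$

Therefore

$$(1+w)\Gamma_s(P)=(1-s)w+F_w(p)+F_w(q)-(1-s)G_w(\lambda pq).\tag{4}$$

We first merge $p$ and $q$ into one variable, which leaves some slack. We then show that this slack pays for moving that variable to the one-way optimum. Both amounts are measured by

$$\theta(w)=\begin{cases}w^2/8,&-1<w\le0,\\[2pt] \dfrac14\displaystyle\sum_{j\ge2}\frac{w^j}{j(j-1)},&0\le w<1.\end{cases}$$

Note that $\theta(0)=\theta'(0)=0$ and $\theta''(w)=1/(4(1-w_+))$, where $w_+=\max(w,0)$.

### 4.2 Merging the two variables

**Lemma 5.** Let $p,q\in[0,1)$, $m=pq$, $z=p+q-pq$ and $w^2=\lambda m$. Then

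$$F_w(p)+F_w(q)-(1-s)G_w(\lambda m)\le F_w(z)-s(1-\lambda)\theta(w).$$

*Proof.* Write

$$F_w(t)=(1-s)G_w(\lambda t)-s\sum_k\alpha_k\frac{t^k}k,\qquad \alpha_k=kc_k(1-\lambda^k).$$

We have $m\le p,q\le z$ and $m+z=p+q$. Convexity of $G_w$ therefore gives $G_w(\lambda p)+G_w(\lambda q)\le G_w(\lambda m)+G_w(\lambda z)$. So it suffices to prove

$$T:=\sum_k\alpha_k\frac{p^k+q^k-z^k}{k}\ge(1-\lambda)\theta(w).$$

This is trivial if $z=0$, so assume $z>0$.

Let $S_k=\sum_{j\le k}(p^j+q^j-z^j)/j$. Since $(1-p)(1-q)=1-z$, we have $S_k\to0$. The $j$th summand has the sign of $(p/z)^j+(q/z)^j-1$, which is nonincreasing in $j$. Thus $S_k$ first rises and then falls to zero, so every $S_k\ge0$. Also

$$S_1=m,\qquad S_2=mz+\tfrac12m^2\ge\tfrac32m^2.$$

Next, $\alpha_k=d_k\,(1-\lambda^k)/k$, where

$$d_k=k^2c_k=\frac14\Big(1-w+\frac1{2k-1}+\frac w{2k+1}\Big)>0.$$

The factor $(1-\lambda^k)/k=\int_\lambda^1t^{k-1}dt$ decreases in $k$. Hence

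$$\alpha_k-\alpha_{k+1}\ge\frac{1-\lambda^k}k(d_k-d_{k+1})=\frac{1-\lambda^k}{2k(2k+1)}\Big(\frac1{2k-1}+\frac w{2k+3}\Big)>0.$$

Summation by parts gives $T=\sum_k(\alpha_k-\alpha_{k+1})S_k$, a sum of nonnegative terms.

If $w\le0$, keep only the first term. Since $m\ge w^2$,

$$\frac T{1-\lambda}\ge\Big(\frac16+\frac w{30}\Big)m\ge\frac2{15}w^2\ge\theta(w).$$

If $w\ge0$, keep the first two terms. Since $\frac{1+\lambda}2m^2\ge w^4$,

$$\frac T{1-\lambda}\ge\frac{w^2}6+\frac{w^3}{30}+\frac{w^4}{20}.$$

On the other hand, $\sum_{j\ge4}1/(j(j-1))=1/3$ gives

$$\theta(w)\le\frac{w^2}8+\frac{w^3}{24}+\frac{w^4}{12}.$$

The first polynomial exceeds the second by $w^2(1-w)(5+4w)/120\ge0$. $\blacksquare$

### 4.3 Moving to the one-way optimum

**Lemma 6.** For $|w|<1$, the function $F_w$ has exactly one critical point $z_w$ in $(0,1)$, and this point is its maximizer. Moreover,

$$F_w(z_w)\le F_w(z_0)+s(1-\lambda)\theta(w).$$

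*Proof.* Comparing power series gives $G_w'(z)=\frac12\int_0^1\frac{1-wt^2}{1-zt^2}dt$. Hence

$$F_w'(z)=-\frac12\int_0^1(1-wt^2)h(t)\,dt,$$

where

$$h(t)=\frac s{1-zt^2}-\frac\lambda{1-\lambda zt^2}=\frac{\ell(t)}{(1-zt^2)(1-\lambda zt^2)},\qquad \ell(t)=s-\lambda+\lambda(1-s)zt^2.$$

We have $F_w'(0)>0$, and $F_w'(z)\to-\infty$ as $z\uparrow1$. So a critical point exists. Fix one, $z$; then $\int_0^1(1-wt^2)h\,dt=0$.

Since $\ell$ is strictly increasing, $h$ changes sign exactly once, from negative to positive, at some $t_0\in(0,1)$. In particular, $0<\ell(1)\le s(1-\lambda)$.

Put $B=\int_0^1t^2h\,dt$. Because $t^2/(1-wt^2)$ is increasing,

$$B=\int_0^1\Big(\frac{t^2}{1-wt^2}-\frac{t_0^2}{1-wt_0^2}\Big)(1-wt^2)h\,dt\ge0.$$

We also have

$$h(t)\le\frac{\ell(1)}{(1-zt^2)(1-\lambda zt^2)}\le h(1).$$

This gives $B\le h(1)/3$. Together with $t^2\le t$ and Cauchy–Schwarz, it also gives

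$$B^2\le\ell(1)^2\int_0^1\frac{t\,dt}{(1-zt^2)^2}\int_0^1\frac{t\,dt}{(1-\lambda zt^2)^2}=\frac{\ell(1)^2}{4(1-z)(1-\lambda z)}\le\frac{s(1-\lambda)}4h(1).\tag{5}$$

Now $\partial_zh=th'(t)/(2z)$. Integrate by parts and use the critical point equation:

$$-4zF_w''(z)=\int_0^1(t-wt^3)h'\,dt=(1-w)h(1)+2wB\ge(1-w_+)h(1)>0.\tag{6}$$

The inequality uses $B\ge0$ when $w\ge0$, and $B\le h(1)/3$ when $w<0$.

So every critical point is a nondegenerate local maximum. Hence there is only one, it is the global maximizer, and it depends smoothly on $w$ by the implicit function theorem.

Let $M(w)=F_w(z_w)$. Since $\partial_wF_w'(z)=B/2$, inequalities (5) and (6) give

$$M''(w)=\frac{(B/2)^2}{-F_w''(z_w)}\le\frac{z_wB^2}{(1-w_+)h(1)}\le s(1-\lambda)\theta''(w).$$

Because $F_w$ is affine in $w$ and $F_0'(z_0)=0$, we have $M(0)+wM'(0)=F_w(z_0)$. Integrating twice from $0$ proves the lemma. $\blacksquare$

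### 4.4 Conclusion

We have $F_0(z_0)=A_s$, and hence $F_w(z_0)=(1+w)A_s-wF_{-1}(z_0)$. Applying Lemmas 5 and 6 to (4) gives

$$\Gamma_s(P)\le A_s+\frac w{1+w}\,c,\qquad c=1-s-F_{-1}(z_0).$$

Here $c=[1-G_{-1}(\lambda z_0)]-s[1-G_{-1}(z_0)]$. The function $G_{-1}$ increases from $0$ to $\sum_k\big(\frac1{2k-1}-\frac1{2k+1}\big)=1$, so $0\le c\le1$.

Finally, $\mathbb E_PXY=(\rho+uv)/(1+w)$, which gives

$$\frac w{1+w}=\frac\rho{1-\rho^2}\,\mathbb E_P(XY-\rho).$$

This proves the binary case of Theorem 3, with $\tau_s=c\rho/(1-\rho^2)$. $\blacksquare$

## 5. The Gaussian inequality

The one-letter statement is an entropy power inequality. When $Y-X$ is Gaussian and independent of $X$, it reduces to Shannon's. In general neither conditional law needs to be Gaussian.

**Proposition 7.** Every $P\in\mathcal C_1$ satisfies

$$e^{2I(X;Y)}\ge1+\Big(\frac{J\,e^{H(X,Y)}}{2\pi e}\Big)^2.\tag{7}$$

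*Proof.* A Gaussian law with standard deviations $\sigma_X,\sigma_Y$ and correlation $r$ lies in $\mathcal C_1$ exactly when

$$r/(1-r^2)=J\sigma_X\sigma_Y.\tag{8}$$

For such a law, both sides of (7) equal $1/(1-r^2)$.

Write (7) as $I\ge\varphi(H)$. The function $\varphi$ is convex, with derivative in $(0,1)$. Taking tangent lines, it suffices to show that for each $s\in(0,1)$ the supremum of $\Omega_s$ over $\mathcal C_1$ equals its supremum over the Gaussian laws in $\mathcal C_1$. We use the rotation method of Lieb [16] and Geng–Nair [17], as Courtade did in [10].

Fix $\varepsilon>0$ and let $V(P)=\Omega_s(P)-\varepsilon\,\mathbb E_P(X^2+Y^2)$.

*Step 1: $V$ has a maximizer in $\mathcal C_1$.* Let $\gamma$ be the Gaussian law with density proportional to $e^{-\varepsilon(x^2+y^2)/s}$. Then

$$V(P)=\text{const}-sD(P\|\gamma)-I(X;Y).$$

Divergence and mutual information are nonnegative and weakly lower semicontinuous. Sublevel sets of $D(\cdot\|\gamma)$ are weakly compact. So a maximizing sequence has a weak limit point $P^*$ with $D(P^*\|\gamma)<\infty$ and $V(P^*)\ge\sup_{\mathcal C_1}V$.

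It remains to check the form of the density. The measure $\eta=e^{-Jxy}P$ is a product measure exactly when

$$\eta(a\otimes b)\,\eta(a'\otimes b')=\eta(a\otimes b')\,\eta(a'\otimes b)$$

for all continuous compactly supported $a,a',b,b'$. These identities pass to weak limits. Hence $P^*\in\mathcal C_1$.

*Step 2: $P^*$ has Gaussian marginals.* Translations preserve both $\mathcal C_1$ and $\Omega_s$. So every maximizer of $V$ has mean zero.

Take independent pairs $(X_1,Y_1),(X_2,Y_2)$ with law $P^*$. Set

$$X_1'=X_1\cos t+X_2\sin t,\qquad X_2'=-X_1\sin t+X_2\cos t,$$

and define $Y_1',Y_2'$ by the same rotation. This preserves $\sum_ix_iy_i$, the joint entropy, the mutual information and the total second moment. So the rotated law lies in $\mathcal C_2$, and Lemma 4 gives

$$2V(P^*)\le\mathbb E\,V(P_{X_1'Y_1'|Y_2'})+\mathbb E\,V(P_{X_2'Y_2'|X_1'}).$$

Almost all of these conditional laws are therefore maximizers, and so have mean zero. In particular, $\mathbb E[X_2'|X_1']=0$ and $\mathbb E[Y_1'|Y_2']=0$.

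It follows that, for all real $a$ and $t$,

$$\frac d{dt}\mathbb Ee^{iaX_1'}=ia\,\mathbb E\big[X_2'e^{iaX_1'}\big]=0.$$

Thus $(X_1+X_2)/\sqrt2$ has the same law as $X_1$. Iterating and applying the central limit theorem shows that $X_1$ is Gaussian. The same argument applied to $Y_2'$ shows that $Y_1$ is Gaussian.

*Step 3: $P^*$ is jointly Gaussian.* By (8), there is a Gaussian law $\tilde P\in\mathcal C_1$ with the same marginals as $P^*$. The factors $f,g$ of $P^*$ are positive almost everywhere, because its marginal densities are. So the two densities satisfy $p^*/\tilde p=e^{a(x)+b(y)}$ for finite measurable functions $a,b$.

Let $a_k,b_k$ be $a,b$ truncated to $[-k,k]$. Equality of the marginals gives

$$\int(a_k+b_k)(p^*-\tilde p)=0.$$

Truncation is odd and nondecreasing, so $(a_k+b_k)(a+b)\ge0$. The integrand is therefore nonnegative, and so it vanishes almost everywhere. Letting $k\to\infty$ gives $p^*=\tilde p$.

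For every $P\in\mathcal C_1$ we now have $V(P)\le V(P^*)\le\Omega_s(P^*)$ with $P^*$ Gaussian. Letting $\varepsilon\downarrow0$ finishes the proof. $\blacksquare$

Given $P\in\mathcal C_1$, define $z<1$ by $H(P)=H(Q)+\frac12\log(1-z)$. Then (7) reads $e^{2I(X;Y)}\ge(1-\rho^2z)/(1-\rho^2)$. Consequently

$$\Omega_s(P)-\Omega_s(Q)\le\frac s2\log(1-z)-\frac12\log(1-\rho^2z).$$

For $0<s<\rho^2$, the right side has a unique critical point on $(-\infty,1)$, namely $z=(\rho^2-s)/(\rho^2(1-s))\in(0,1)$. This point is its maximizer, and the maximum is $A_s$.

Direct substitution shows that $\zeta$ is the function in (2). So (3) proves the Gaussian case of Theorem 3. $\blacksquare$

## 6. Proof of Theorem 2

Put $\Lambda=nA_s+\kappa\sqrt{nL}+2L$. We first show that the correction term in Theorem 3 is small on any part of a protocol that has mass $\delta$.

**Lemma 8.** Let $f_j(x^n),g_j(y^n)$ be finitely many $[0,1]$-valued functions with $\sum_jf_jg_j\le1$. Put $p_j=\mathbb Ef_jg_j$, $a_j=\mathbb Ef_j$ and $b_j=\mathbb Eg_j$. If $0\le\omega_j\le p_j$ and $\sum_j\omega_j=\delta$, then

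$$\sum_{j:\,\omega_j>0}\frac{\omega_j}\delta\log\frac{\omega_j^{1+s}}{a_jb_j}\le\Lambda.\tag{9}$$

*Proof.* Let $\bar P$ be the law with density $\sum_j\omega_jf_jg_j/(\delta p_j)$ relative to $Q^n$, where the sum is over $\omega_j>0$. Apply Theorem 3(b) to each pair, using $\omega_j\le p_j$, $f_j^{1+s}\le f_j$ and $g_j^{1+s}\le g_j$. This bounds the left side of (9) by $nA_s+\mathbb E_{\bar P}\Xi$.

The density of $\bar P$ is at most $1/\delta$. By Jensen's inequality, for $t>0$,

$$t\,\mathbb E_{\bar P}\Xi\le L+n\log\mathbb E_Qe^{t\xi}.$$

In the binary case, Hoeffding's lemma gives $\log\mathbb Ee^{t\xi}\le t^2\tau_s^2/2$. Optimizing over $t$ gives $\mathbb E_{\bar P}\Xi\le\tau_s\sqrt{2nL}$.

In the Gaussian case, $Z_+$ and $Z_-$ are independent standard normals under $Q$. For $|a|<1/2$, we have $\log\mathbb Ee^{a(Z_\pm^2-1)}\le a^2/(1-2|a|)$. The squares of the two coefficients in (2) sum to at most $1$. Hence $\log\mathbb Ee^{t\xi}\le t^2/(1-2t)$ for $0<t<1/2$. Optimizing over $t$ gives $\mathbb E_{\bar P}\Xi\le2\sqrt{nL}+2L$. $\blacksquare$

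Protocols have the rectangle property

$$\Pr(\Pi=\pi,K_A=k,K_B=k'\mid x^n,y^n)=f_{\pi k}(x^n)\,g_{\pi k'}(y^n).$$

Here $f_{\pi k}(x^n)$ is the probability, over Alice's coins, that she sends her messages in $\pi$ and outputs $k$ when she is given Bob's messages in $\pi$. The function $g_{\pi k'}$ is defined in the same way for Bob.

Let $P^0$ be the law of the transcript when the protocol runs on independent inputs with law $Q_X^n\times Q_Y^n$. In the notation of Lemma 8, with $j=(\pi,k)$,

$$\Big(\sum_ka_{\pi k}\Big)\Big(\sum_kb_{\pi k}\Big)=P^0(\pi).\tag{10}$$

**Secret key and common randomness.** Choose the weights as follows.

* For a secret key, let $r_\pi=P_\Pi(\pi)$ and $\omega_{\pi k}=\min\{p_{\pi k},r_\pi/N\}$.
* For common randomness, let $r_\pi=1$ and $\omega_{\pi k}=p_{\pi k}\min\{1,\,1/(N\sum_{\pi'}p_{\pi'k})\}$.

In both cases $\omega_{\pi k}\le r_\pi/N$. Also $\sum\omega_{\pi k}=\delta$, because $1-d_{\rm TV}$ is the total mass of the minimum of the two laws.

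Substitute $\omega_{\pi k}^{1+s}\ge\omega_{\pi k}^2(N/r_\pi)^{1-s}$ into (9) and apply Jensen's inequality:

$$\Lambda\ge(1-s)\log N-2\log\Big(\frac1\delta\sum_{\pi,k}\sqrt{a_{\pi k}b_{\pi k}r_\pi^{1-s}}\Big).$$

By (10) and two applications of Cauchy–Schwarz,

$$\sum_{\pi,k}\sqrt{a_{\pi k}b_{\pi k}r_\pi^{1-s}}\le\sum_\pi\sqrt{P^0(\pi)\,r_\pi^{1-s}}\le\Big(\sum_\pi r_\pi^{1-s}\Big)^{1/2}.$$

The last sum is at most $W^s$ for a secret key and at most $W$ for common randomness. This proves the first two bounds.

**Testing.** Let $f_\pi g_\pi$ be the conditional probability of transcript $\pi$ followed by acceptance, and take $\omega_\pi=p_\pi$. Then $\sum_\pi p_\pi=\delta$ and $\sum_\pi a_\pi b_\pi=\beta$. The log-sum inequality gives

$$\sum_\pi\frac{p_\pi}\delta\log\frac{p_\pi}{a_\pi b_\pi}\ge\log\frac\delta\beta,\qquad\sum_\pi\frac{p_\pi}\delta\log p_\pi\ge\log\frac\delta W.$$

So (9) yields $\log(1/\beta)-s\log W\le\Lambda+(1+s)L$, which proves the third bound. $\blacksquare$

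## 7. Proof of Theorem 1

Achievability is given by the one-way results quoted in Section 1.

For the converse, fix $u\in(0,1)$ and set $s=\rho\Phi'(\rho u)/\Phi'(u)$. Since $\Phi'(u)/u$ is strictly increasing, $0<s<\rho^2$. The point $u$ is critical for $\Phi(\rho\,\cdot)-s\Phi(\cdot)$. By Lemma 6 with $w=0$, or by the end of Section 5, it is the maximizer. Thus $A_s=\Phi(\rho u)-s\Phi(u)$.

Substituting this into the definitions of $K$ and $E$ gives

$$\inf_s\frac{A_s+sR}{1-s}\le K(R),\qquad\inf_s\frac{A_s+R}{1-s}\le R+K(R),\qquad\inf_s(A_s+sR)\le E(R)$$

at every rate parametrized by some $u\in(0,1)$. The case $R=0$ follows by monotonicity in $R$, letting $u\downarrow0$. The remaining binary rates follow from $A_s\le\Phi(\rho)$, letting $s\downarrow0$.

Now suppose a sequence of protocols exceeds one of the three limits by a fixed amount. Then for some $s$ and some $\Delta>0$, Theorem 2 gives $n\Delta\le\kappa\sqrt{nL}+4L$ for all large $n$. So $L/n$ is bounded away from zero, and $\delta$ decays exponentially.

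Finally, consider the Gaussian eavesdropper, for which

$$\delta=1-d_{\rm TV}(P_{Z^n\Pi K_AK_B},\,P_{Z^n\Pi}\times\mu).$$

This is the average over $z^n$ of the success parameter of the same protocol conditioned on $Z^n=z^n$. Choose $z^n$ for which that parameter is at least $\delta$. After known affine changes of each party's observations, the conditioned source is our Gaussian source, with $\rho$ equal to the absolute correlation of $X$ and $Y$ given $Z$. So the first bound of Theorem 2 holds unchanged.

When $X-Y-Z$, Watanabe and Oohama [5] showed that one message achieves the key rate

$$\frac12\log\Big(e^{-2R}+(1-e^{-2R})\frac{\operatorname{Var}(Y|Z)}{\operatorname{Var}(Y|X,Z)}\Big).$$

The variance ratio is $1/(1-\rho^2)$, so this rate equals (1). $\blacksquare$

## References

1. J. Liu, P. Cuff, S. Verdú, *Secret key generation with one communicator and a one-shot converse via hypercontractivity*, ISIT 2015.
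2. J. Liu, P. Cuff, S. Verdú, *Secret key generation with limited interaction*, IEEE Trans. Inf. Theory, 2017; arXiv:1601.00899.
3. R. Ahlswede, I. Csiszár, *Common randomness in information theory and cryptography, Part II*, IEEE Trans. Inf. Theory, 1998.
4. I. Csiszár, P. Narayan, *Common randomness and secret key generation with a helper*, IEEE Trans. Inf. Theory, 2000.
5. S. Watanabe, Y. Oohama, *Secret key agreement from correlated Gaussian sources by rate limited public communication*, arXiv:1001.3705.
6. R. Ahlswede, I. Csiszár, *Hypothesis testing with communication constraints*, IEEE Trans. Inf. Theory, 1986.
7. M. S. Rahman, A. B. Wagner, *On the optimality of binning for distributed hypothesis testing*, IEEE Trans. Inf. Theory, 2012.
8. Y. Xiang, Y.-H. Kim, *Interactive hypothesis testing against independence*, ISIT 2013.
9. H. Tyagi, *Common information and secret key capacity*, arXiv:1304.2444.
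10. T. A. Courtade, *Strengthening the entropy power inequality*, arXiv:1602.03033.
11. V. Guruswami, J. Radhakrishnan, *Tight bounds for communication-assisted agreement distillation*, CCC 2016.
12. U. Hadar, J. Liu, Y. Polyanskiy, O. Shayevitz, *Communication complexity of estimating correlations*, STOC 2019.
13. R. H. Moore, A. R. Esposito, *Beyond hypercontractivity: stronger communication converses via Rényi contraction*, arXiv:2610.13030.
14. G. Pichler, *Three conjectures on binary channels for the doubly symmetric binary source*, arXiv:2609.27991.
15. H. Tyagi, S. Watanabe, *Strong converse using change of measure arguments*, IEEE Trans. Inf. Theory, 2020.
16. E. H. Lieb, *Gaussian kernels have only Gaussian maximizers*, Invent. Math., 1990.
17. Y. Geng, C. Nair, *The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages*, IEEE Trans. Inf. Theory, 2014.
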